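\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{b_{\alpha,q}}
\newcommand{\Ga}{G_{\alpha,q}}
\newcommand{\Sy}{P_{\alpha,q}}
\newcommand{\F}{\mathcal{F}_{\rm fin}(H)}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\CNB}{CNB}
\DeclareMathOperator{\SLNB}{SLNB}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short proof of the Wick formula\\ on the Fock space of type B}
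\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wick formula of Bo\.zejko, Ejsmont and Hasebe on the $(\alpha,q)$-Fock space, starting from the definition of the inner product. The annihilation operator $\B(x)$ deletes a tensor factor $y$ with the weight
$$
q^{r}\bigl(\langle x,y\rangle+\alpha q^{2p}\langle x,\overline y\rangle\bigr),
$$
where $p$ and $r$ are the numbers of factors to the left and to the right of $y$. The partition statistics in the Wick formula can be read off from these two numbers. The proof needs neither minimal coset representatives nor an induction over colored partitions.
\end{abstract}

\section{Introduction}
This note concerns the Gaussian process attached to the Coxeter groups of type B. In the $q$-Fock space of Bo\.zejko and Speicher \cite{BS91}, the inner product is a sum over permutations weighted by inversions, and the Gaussian moments are sums over pair partitions weighted by crossings. Bo\.zejko, Ejsmont and Hasebe \cite{BEH15} passed to signed permutations and obtained the $(\alpha,q)$-Fock space. Their main theorem \cite[Theorem 3.7]{BEH15} is a Wick formula, which evaluates any word in the creation and annihilation operators on the vacuum $\Omega$. For $\Ga(x)=\B(x)+\B^\ast(x)$ it yields
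\begin{equation}\label{moment}
\begin{split}
&\langle\Omega,\Ga(x_1)\cdots\Ga(x_n)\Omega\rangle_{\alpha,q}\\
&\qquad=\sum_{\pi\in\Pt_2(n)}q^{\Cr(\pi)}\prod_{\{i<j\}\in\pi}\bigl(\langle x_i,x_j\rangle+\alpha q^{2\Cov(\{i,j\})}\langle x_i,\overline{x_j}\rangle\bigr).
\end{split}
\end{equation}
The sum runs over pair partitions, $\Cr$ counts crossings, and $\Cov(V)$ counts the pairs covering $V$.

The proof in \cite{BEH15} has two stages. First the symmetrization operator is factorized, using the theory of minimal coset representatives \cite{Hum90} and Stumbo's list of them \cite{S00}. This leads to an expression of $\B(x)$ as the sum of a right and a left annihilator. Then the Wick formula is verified by induction over colored partitions, with one color for each annihilator. The inductive step follows five statistics through three cases, and the colors are summed out afterwards.

Later work builds on this proof. Ejsmont \cite{E20} extended \eqref{moment} to Poisson type operators, using the same splitting and partitions with colored arcs. Bo\.zejko and Ejsmont \cite{BE23} used the same factorization and a similar induction on a double Fock space. Blitvi\'c and Ejsmont \cite{BE18} obtained sums of the form \eqref{moment} as central limits, and refer to \cite{BEH15} for their identification with the Fock space moments.

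Our aim is to shorten both stages. We obtain $\B(x)$ by looking at the last entry of a signed permutation, and we do not split it in two. The deletion of a tensor factor then has a single weight, whose exponents are the numbers of factors on its two sides. As a result, the terms of an expanded word are indexed by ordinary partitions, and each coefficient is found by one count. Colors enter only when a product is multiplied out in the last line.

The tools are classical. Lemma \ref{length} is the usual inversion formula in type B \cite[Proposition 8.1.1]{BB05}, with the two kinds of generators counted separately. Reading a partition from left to right while recording its open blocks is the method of histories of Flajolet and Viennot; see \cite{F80}. That the open blocks on the two sides of a closing block give its nestings and its crossings appears in Kasraoui and Zeng \cite[Section 2]{KZ06}, and Sokal and Zeng \cite{SZ22} allow arbitrary weights in these two numbers. The closest Fock space model is that of Blitvi\'c \cite{B12}, where the weight is, up to a reflection, $q^rt^p$. What we add is the observation that the whole type B formula, with its singletons and colors, is an instance of this count.

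The paper is arranged as follows. Section 2 contains the definitions and the computation of the annihilation operator. In Section 3 we record the distribution of one Gaussian operator and then prove the Wick formula and \eqref{moment}. The proof of the Wick formula consists of Lemma \ref{length}, Proposition \ref{ann} and the argument following Theorem \ref{main}.

\section{Fock space of type B and its annihilation operators}
\subsection{Definitions}
Write $[n]=\{1,\dots,n\}$. The group $\Sigma(n)$ consists of the permutations $\sigma$ of $\{\pm1,\dots,\pm n\}$ with $\sigma(-k)=-\sigma(k)$. Its Coxeter generators are $\pi_0=(1,-1)$ and $\pi_k=(k,k+1)(-k,-k-1)$ for $1\le k<n$. In a shortest word for $\sigma$, let $l_1(\sigma)$ be the number of letters $\pi_0$ and $l_2(\sigma)$ the number of other letters. Lemma \ref{length} shows that the choice of the word does not matter.

Let $H$ be a complex Hilbert space whose inner product is linear in the second variable, and let $x\mapsto\overline x$ be a linear self-adjoint involution of $H$. Given $y_1,\dots,y_n\in H$, we put
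$$
y_{-k}=\overline{y_k},\qquad y_S=y_{s_1}\otimes\cdots\otimes y_{s_m}\ \text{ for }S=\{s_1<\dots<s_m\}\subset[n],\qquad y_\emptyset=\Omega .
$$
The group $\Sigma(n)$ acts on $H^{\otimes n}$ by $\sigma y_{[n]}=y_{\sigma^{-1}(1)}\otimes\cdots\otimes y_{\sigma^{-1}(n)}$. Thus $\pi_0$ applies the involution to the first factor, and $\pi_k$ exchanges two adjacent factors.

Let $\F=\mathbb C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$ be the algebraic direct sum, with its usual inner product $\langle\cdot,\cdot\rangle_{0,0}$. Fix $\alpha,q\in(-1,1)$, agree that $0^0=1$, and set
$$
\Sy\Omega=\Omega,\qquad \Sy|_{H^{\otimes n}}=\sum_{\sigma\in\Sigma(n)}\alpha^{l_1(\sigma)}q^{l_2(\sigma)}\sigma,\qquad
\langle\xi,\eta\rangle_{\alpha,q}=\langle\xi,\Sy\eta\rangle_{0,0}.
$$
The form $\langle\cdot,\cdot\rangle_{\alpha,q}$ is positive definite \cite{BS94}. As in \cite{BEH15}, this fact is part of the setting: it makes the adjoint in the next definition unique.

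\begin{definition}[\cite{BEH15}]
The \emph{$(\alpha,q)$-Fock space} is $(\F,\langle\cdot,\cdot\rangle_{\alpha,q})$. For $x\in H$, the \emph{creation operator} is given by $\B^\ast(x)\xi=\xi\otimes x$, where $\Omega\otimes x=x$. The \emph{annihilation operator} $\B(x)$ is its adjoint.
\end{definition}

\subsection{Action of the annihilation operator}
We identify $\sigma\in\Sigma(n)$ with the list $(\sigma(1),\dots,\sigma(n))$.

\begin{lemma}\label{length}
For $\sigma\in\Sigma(n)$ we have
$$
l_1(\sigma)=\#\{j\in[n]\mid\sigma(j)<0\},\qquad
l_2(\sigma)=\#\{(i,j)\mid 0<|i|<j\le n,\ \sigma(i)>\sigma(j)\}.
$$
\end{lemma}
\begin{proof}
Call the two counts $m_1$ and $m_2$; both vanish at the identity. An entry $a$ standing before an entry $b$ contributes $\mathbf 1_{a>b}+\mathbf 1_{a+b<0}$ to $m_2$. Right multiplication by $\pi_0$ negates the first entry, so it changes $m_1$ by $\pm1$ and preserves $m_2$. Right multiplication by $\pi_k$, $k\ge1$, exchanges two adjacent entries, so it preserves $m_1$ and changes $m_2$ by $\pm1$. Hence every word for $\sigma$ has at least $m_1$ letters $\pi_0$ and at least $m_2$ other letters.

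Unless $\sigma$ is the identity, either $\sigma(1)<0$ or $\sigma(k)>\sigma(k+1)$ for some $k\ge1$, and the corresponding move lowers $m_1+m_2$. So $\sigma$ has a word of length $m_1+m_2$, and every shortest word attains both bounds.
\end{proof}

The next formula is \cite[Theorem 2.5]{BEH15} with its two sums merged.

\begin{proposition}\label{ann}
For $x,y_1,\dots,y_n\in H$ we have $\B(x)\Omega=0$ and
\begin{equation}\label{delete}
\B(x)\,y_{[n]}=\sum_{k=1}^n q^{n-k}\bigl(\langle x,y_k\rangle+\alpha q^{2(k-1)}\langle x,\overline{y_k}\rangle\bigr)\,y_{[n]\setminus\{k\}}.
\end{equation}
\end{proposition}
\begin{proof}
Reversal of words shows that $l_1$ and $l_2$ are invariant under $\sigma\mapsto\sigma^{-1}$, so
$$
\Sy\,y_{[n]}=\sum_{\sigma\in\Sigma(n)}\alpha^{l_1(\sigma)}q^{l_2(\sigma)}\,y_{\sigma(1)}\otimes\cdots\otimes y_{\sigma(n)}.
$$
Fix the last entry $\sigma(n)=\pm k$, where $k\in[n]$. The values $\sigma(i)$ with $0<|i|<n$ are the numbers $\pm m$ with $m\in[n]\setminus\{k\}$. Of these, $n-k$ exceed $k$, and $n-k+2(k-1)$ exceed $-k$. Thus the index $j=n$ in Lemma \ref{length} contributes the factor $q^{n-k}$ if $\sigma(n)=k$, and $\alpha q^{n-k+2(k-1)}$ if $\sigma(n)=-k$. The other entries run through all signed arrangements of $[n]\setminus\{k\}$, and their contribution is unchanged when this set is relabeled increasingly by $[n-1]$. Therefore
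$$
\Sy\,y_{[n]}=\sum_{k=1}^n q^{n-k}\,\bigl(\Sy\,y_{[n]\setminus\{k\}}\bigr)\otimes\bigl(y_k+\alpha q^{2(k-1)}\overline{y_k}\bigr).
$$
Applying $\langle\xi\otimes x,\cdot\,\rangle_{0,0}$ for an arbitrary $\xi\in\F$ gives \eqref{delete}. Finally, $\Omega$ is orthogonal to the range of $\B^\ast(x)$, so $\B(x)\Omega=0$.
\end{proof}

\section{Gaussian operators of type B and the Wick formula}
\subsection{Orthogonal polynomials}
The \emph{Gaussian operator of type B} is $\Ga(x)=\B(x)+\B^\ast(x)$. For completeness we recover its distribution by the standard argument (compare \cite{BEH15,BE23}). This subsection is not used later.

Put $[n]_q=1+q+\dots+q^{n-1}$. For $\beta\in(-1,1)$, the $q$-Meixner--Pollaczek polynomials are defined by $Q_0=1$, $Q_1=t$ and
$$
tQ_n(t)=Q_{n+1}(t)+[n]_q(1+\beta q^{n-1})Q_{n-1}(t),\qquad n\ge1.
$$
Their orthogonalizing probability measure ${\rm MP}_{\beta,q}$ has compact support, because the coefficients are bounded.

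\begin{proposition}[{\cite[Theorem 3.3]{BEH15}}]
If $\|x\|=1$, then the vacuum distribution of $\Ga(x)$ is ${\rm MP}_{\beta,q}$ with $\beta=\alpha\langle x,\overline x\rangle$.
\end{proposition}
\begin{proof}
By \eqref{delete}, $\Ga(x)x^{\otimes n}=x^{\otimes(n+1)}+[n]_q(1+\beta q^{n-1})x^{\otimes(n-1)}$, so $Q_n(\Ga(x))\Omega=x^{\otimes n}$. Hence both measures give $Q_n$ the integral $\delta_{n,0}$. They therefore have the same moments, and a compactly supported measure is determined by its moments.
\end{proof}

\subsection{Partitions and mixed moments}
We use the notation of \cite{BEH15}. For $\e\in\{1,\ast\}^n$, let $\Pt_{1,2;\e}(n)$ consist of the partitions of $[n]$ into singletons and pairs in which $\e$ equals $1$ exactly at the larger elements of the pairs. Let $\Pt_{2;\e}(n)$ be the subset of those without singletons, and let $\Pt_2(n)$ be the set of all partitions of $[n]$ into pairs. The points forming singletons of $\pi$ make up the set $\Sing(\pi)$.

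Two pairs $\{i<j\}$ and $\{k<l\}$ \emph{cross} if $i<k<j<l$ or $k<i<l<j$. A pair \emph{covers} a block if that block lies strictly between its two points. For a partition $\pi$ and a pair $V\in\pi$ we put
\begin{align*}
\Cr(\pi)&=\text{the number of crossings of $\pi$},\\
\CS(\pi)&=\#\{(k,W)\mid k\in\Sing(\pi),\ W\in\pi\text{ covers }\{k\}\},\\
\Cov(V)&=\#\{W\in\pi\mid W\text{ covers }V\},\\
\SL(V)&=\#\{k\in\Sing(\pi)\mid k<\min V\}.
\end{align*}
A \emph{partition of type B} is a couple $(\pi,f)$, where the coloring $f\colon\pi\to\{\pm1\}$ equals $1$ on singletons. A superscript $B$ marks the corresponding sets of such couples. We write $\NB(\pi,f)$ for the number of pairs of color $-1$, and
$$
\CNB(\pi,f)=\sum_{f(V)=-1}\Cov(V),\qquad \SLNB(\pi,f)=\sum_{f(V)=-1}\SL(V).
$$
For $x_1,\dots,x_n\in H$ we abbreviate
$$
w(\pi,f)=\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=1}}\langle x_j,x_i\rangle\prod_{\substack{\{i<j\}\in\pi\\ f(\{i,j\})=-1}}\langle x_j,\overline{x_i}\rangle .
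$$
Below, $\B^1=\B$ and empty sums are $0$.

\begin{theorem}[{\cite[Theorem 3.7]{BEH15}}]\label{main}
For all $x_1,\dots,x_n\in H$ and $\e\in\{1,\ast\}^n$,
\begin{align}
&\B^{\e(n)}(x_n)\cdots\B^{\e(1)}(x_1)\Omega\notag\\
&=\sum_{\pi\in\Pt_{1,2;\e}(n)}q^{\Cr(\pi)+\CS(\pi)}\prod_{V=\{i<j\}\in\pi}\Bigl(\langle x_j,x_i\rangle+\alpha q^{2\Cov(V)+2\SL(V)}\langle x_j,\overline{x_i}\rangle\Bigr)\,x_{\Sing(\pi)}\label{wick}\\
&=\sum_{(\pi,f)\in\Pt^B_{1,2;\e}(n)}\alpha^{\NB(\pi,f)}q^{\Cr(\pi)+\CS(\pi)+2\CNB(\pi,f)+2\SLNB(\pi,f)}\,w(\pi,f)\,x_{\Sing(\pi)}.\label{wickB}
\end{align}
\end{theorem}

\begin{remark}\label{real}
In \cite{BEH15} the vectors lie in a real form $H_{\mathbb R}$ of $H$ and the pairs are unordered. That notation treats $\langle x_i,x_j\rangle$ and $\langle x_i,\overline{x_j}\rangle$ as symmetric in $i$ and $j$, as they are when the involution preserves $H_{\mathbb R}$. With the order fixed as above, no reality assumption is needed.
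\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the operators at times $j=1,\dots,n$, and expand by \eqref{delete} without collecting terms. Just before time $j$, each term is a multiple of some $x_S$ with $S\subset[j-1]$. A creation operator adds $j$ to $S$. An annihilation operator chooses some $i\in S$, removes it, and multiplies the term by
\begin{equation}\label{weight}
q^{r}\bigl(\langle x_j,x_i\rangle+\alpha q^{2p}\langle x_j,\overline{x_i}\rangle\bigr),\qquad
p=\#\{k\in S\mid k<i\},\quad r=\#\{k\in S\mid k>i\}.
\end{equation}
A term of the full expansion is thus a way of pairing the annihilation times with distinct earlier creation times, that is, a partition $\pi\in\Pt_{1,2;\e}(n)$. Its value is $x_{\Sing(\pi)}$ times the product of the weights \eqref{weight} of its pairs.

Fix $\pi$ and a pair $V=\{i<j\}\in\pi$. When $i$ is removed, the other elements of $S$ are exactly the points $k<j$ which are singletons or have a partner $l>j$.
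\begin{itemize}
\item Those with $k<i$ are the singletons to the left of $V$ and the left ends of the pairs covering $V$. So $p=\SL(V)+\Cov(V)$.
\item Those with $k>i$ are the singletons covered by $V$ and the left ends of the pairs $\{k,l\}$ with $i<k<j<l$. So the sum of $r$ over all pairs $V$ is $\CS(\pi)+\Cr(\pi)$, each crossing being counted at the pair that ends first.
\end{itemize}
This proves \eqref{wick}. To get \eqref{wickB}, multiply out the product and give a pair the color $-1$ when its second summand is chosen.
\end{proof}

\begin{example}
For $\pi=\{\{1\},\{2,8\},\{3,6\},\{4\},\{5,7\}\}$, the set $S$ changes at times $6,7,8$ as follows, with the removed point underlined:
$$
1\,2\,\underline3\,4\,5\ \longrightarrow\ 1\,2\,4\,\underline5\ \longrightarrow\ 1\,\underline2\,4\ \longrightarrow\ 1\,4.
$$
The values of $(p,r)$ are $(2,2)$, $(3,0)$ and $(1,1)$. The values of $r$ add up to $3$, in agreement with $\Cr(\pi)=1$ and $\CS(\pi)=2$.
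\end{example}

\begin{corollary}[{\cite[Corollary 3.9]{BEH15}}]
Let $x_1,\dots,x_n\in H$ and $\e\in\{1,\ast\}^n$.
\begin{enumerate}
\item[\rm(1)] We have
\begin{align*}
&\langle\Omega,\B^{\e(n)}(x_n)\cdots\B^{\e(1)}(x_1)\Omega\rangle_{\alpha,q}\\
&\qquad=\sum_{\pi\in\Pt_{2;\e}(n)}q^{\Cr(\pi)}\prod_{V=\{i<j\}\in\pi}\bigl(\langle x_j,x_i\rangle+\alpha q^{2\Cov(V)}\langle x_j,\overline{x_i}\rangle\bigr)\\
&\qquad=\sum_{(\pi,f)\in\Pt^B_{2;\e}(n)}\alpha^{\NB(\pi,f)}q^{\Cr(\pi)+2\CNB(\pi,f)}\,w(\pi,f).
\end{align*}
\item[\rm(2)] The moment $\langle\Omega,\Ga(x_n)\cdots\Ga(x_1)\Omega\rangle_{\alpha,q}$ is given by the same sums, taken over $\Pt_2(n)$ and $\Pt^B_2(n)$. The moment in the opposite order is given by \eqref{moment}. The two moments agree in the symmetric case of Remark \ref{real}.
\end{enumerate}
\end{corollary}
\begin{proof}
The component along $\Omega$ in Theorem \ref{main} comes from the partitions without singletons, and for these $\CS$, $\SL$ and $\SLNB$ vanish. This gives (1). Every pair partition belongs to $\Pt_{2;\e}(n)$ for exactly one $\e$, so summing over $\e$ gives the first claim of (2). The other two follow because the reflection $i\mapsto n+1-i$ preserves crossing and covering.
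\end{proof}

\begin{center}Concluding Remark\end{center}

The proof of \eqref{wick} does not use the particular form of the bracket in \eqref{weight}. If an annihilation operator with test vector $x$ deletes a factor $y$ with weight $q^rc_p(x,y)$, for arbitrary sesquilinear forms $c_0,c_1,\dots$, then \eqref{wick} holds with the factors $c_{\Cov(V)+\SL(V)}(x_j,x_i)$. The choice $c_p(x,y)=t^p\langle x,y\rangle$ gives the moment formula of \cite{B12}. This accounts for the resemblance between the two models noted in \cite{BEH15,BE18}.

\end{document}
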